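\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Cm}{\mathsf C^{+}}
\newcommand{\OR}[1]{{\vee}_{#1}}
\newcommand{\AND}[1]{{\wedge}_{#1}}
\newcommand{\ind}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\begin{document}

\title{On the mass production of monotone Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a monotone Boolean function of $n$ variables, and let $\OR{N}f$ be the disjunction of $N$ copies of $f$ on disjoint sets of variables. Galbiati and Fischer proved in 1981 that a monotone circuit saves nothing by computing two functions of disjoint sets of variables together. We show that the corresponding statement for their disjunction is false. For almost all $f$ and for $N=2^{o(n)}$, the monotone complexity of $\OR{N}f$ is asymptotically equal to that of a single copy. Moreover, for almost all $f$ and all $N$, it equals $2^{o(n)}\max(2^n,N)$.
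\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Direct sum problems ask whether independent instances of a task can be solved together more cheaply than one at a time. For Boolean circuits they go back to Uhlig \cite{Uh74} and Paul \cite{Pa76}, who discovered that such savings, now called mass production, do occur. Monotone circuits are the classical example of a model in which mass production is impossible, provided that every instance has its own output (see \cite{GF81} and \cite[Chapter 10]{We87}).

For a monotone Boolean function $f$, let $\Cm(f)$ be the least number of binary $\wedge$- and $\vee$-gates in a circuit that computes $f$. Let $\Cm(f,g)$ be the corresponding number for a circuit with the two outputs $f$ and $g$. If $f$ has $n$ variables and $N\in\N$, we put
\[
(\OR{N}f)(x^1,\ldots,x^N)=f(x^1)\vee\dots\vee f(x^N)\qquad\text{for } x^1,\ldots,x^N\in\{0,1\}^n ,
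\]
and we define $\AND{N}f$ in the same way. We write $M_n=\binom{n}{\lfloor n/2\rfloor}$. A statement holds for \emph{almost all} functions in a class if the proportion of exceptions among its members with $n$ variables tends to zero.

Paul considered two questions for general circuits: the cost of two separate outputs, and the cost of their disjunction. For monotone circuits, the first question was settled by Galbiati and Fischer. The second one reads as follows, and we add a much weaker form of it.

\begin{problem}[{\bf Direct sum problem for monotone disjunctions}]\label{problem}~
\begin{enumerate}
\item Is $\Cm(f\vee g)=\Cm(f)+\Cm(g)+1$ for all nonconstant monotone functions $f$ and $g$ on disjoint sets of variables?
\item Is there at least a constant $c>0$ such that $\Cm(\OR{N}f)\ge c\,N\,\Cm(f)^{c}$ for all monotone functions $f$ and all $N\in\N$?
\end{enumerate}
\end{problem}

To our knowledge, neither part has been answered before. The next theorem collects the classical results that are closest to the problem. Its three parts are due to Uhlig \cite{Uh74,Uh92}, to Galbiati and Fischer \cite{GF81}, and to Andreev \cite{An88}, respectively.

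\begin{theorem}\label{known}~
\begin{enumerate}
\item If $N=2^{o(n/\log n)}$, then the values of any Boolean function of $n$ variables at $N$ inputs can be computed by a circuit with negations that has at most $(1+o(1))2^n/n$ gates.
\item If $f$ and $g$ are monotone functions on disjoint sets of variables, then $\Cm(f,g)=\Cm(f)+\Cm(g)$.
\item Every monotone function $f$ of $n$ variables satisfies $\Cm(f)\le(1+o(1))M_n/n$.
\end{enumerate}
\end{theorem}

With negations, $O(2^n+Nn^3)$ gates suffice for any number $N$ of copies, by a result of Holmgren and Rothblum \cite{HR24}. Such constructions decide which copy may use which part of the circuit. A monotone circuit cannot do this, because a signal that is present when the other copies receive the zero input is present whatever they receive. Theorem \ref{known}.2 shows that this obstacle is real. Hiltgen and Paterson \cite{HP95} obtained a form of mass production inside monotone circuits for a slice function, where pseudo-complements of all variables are available \cite{Be82}. However, a disjunction of slice functions on disjoint sets of variables is in general not a slice function.

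We answer both parts of Problem \ref{problem} in the negative, and almost every monotone function turns out to be a counterexample. We prove that, for \emph{every} monotone function $f$ and for $N=2^{o(n)}$,
\[
\Cm(\OR{N}f)\le(1+o(1))\,M_n/n .
\]
Thus Andreev's bound for one copy holds for subexponentially many copies, and $\Cm(\OR{N}f)\sim\Cm(f)$ for almost all $f$. We also prove that, for almost all $f$ and all $N$,
\[
\Cm(\OR{N}f)=2^{o(n)}\max(2^n,N).
\]
So one copy costs $2^{n-o(n)}$ gates, and $2^n$ copies cost $2^{n+o(n)}$ gates. Our circuits make no attempt to prevent collisions between the copies. By monotonicity, a collision can only replace a correct value by a \emph{set} of values that contains it. We compute with these sets, using set addition and intersection, and we arrange that enough of them are singletons.

Section \ref{s2} fixes the notation. In Section \ref{s3}, we construct a monotone circuit that reads many entries of a table at the price of one (Theorem \ref{table}). This already gives counterexamples of polynomial complexity (Corollary \ref{slices}). In Section \ref{s4}, we store an arbitrary monotone function in tables of asymptotically optimal total length. The two main results are proved in Sections \ref{s5} and \ref{s6} (Theorems \ref{mainA} and \ref{mainB}). The proofs do not use Theorem \ref{known}.

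\section{Background on monotone circuits}\label{s2}

For integers $a,b$, we write $[a,b]$ for the set of integers between $a$ and $b$. Logarithms are to the base $2$, and $\ind{P}\in\{0,1\}$ is the truth value of a statement $P$. Circuits have fan-in two and unbounded fan-out, they may use the constants $0$ and $1$, and their \emph{size} is the number of gates. A \emph{monotone circuit} has $\wedge$- and $\vee$-gates, and a \emph{general circuit} may also have negations. A \emph{wire} is an input, a constant, or the output of a gate.

A hypothesis such as $N=2^{o(n)}$ refers to a given function $N=N(n)$. Error terms may depend on this function, but never on the Boolean function or table under consideration. In the proofs, the main parameter is assumed to be sufficiently large.

\smallskip\noindent
{\bf Monotone functions.} We order $\{0,1\}^n$ coordinatewise and denote by $|x|$ the weight of $x$. If $y\le z$ and $|z|=|y|+1$, then $y$ is a \emph{lower neighbour} of $z$, and $z$ is an \emph{upper neighbour} of $y$. We have $M_n\asymp 2^n/\sqrt n$. By Hoeffding's inequality,
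\begin{equation}\label{tail}
\#\big\{x\in\{0,1\}^n\colon \big||x|-n/2\big|>\delta n\big\}\le 2^{n+1}e^{-2\delta^2n}\qquad\text{for all }\delta>0 .
\end{equation}

Let $f$ be a monotone function. The points of $f^{-1}(1)$ are its \emph{ones}, and the other points are its \emph{zeros}. For an integer $\Delta\ge0$, we say that $f$ has \emph{width at most $\Delta$} if there is an integer $k$ such that $f(x)=0$ for $|x|<k$ and $f(x)=1$ for $|x|>k+\Delta$. If this holds with $\Delta=0$, then $f$ is a \emph{$k$-slice function}.

The dual function $f^*(x)=\neg f(\neg x)$ is monotone and has the same width as $f$. Interchanging $\wedge$ with $\vee$ and $0$ with $1$ shows that
\begin{equation}\label{dual}
\Cm(\AND{N}f)=\Cm(\OR{N}f^*).
\end{equation}
If $f$ is nonconstant, then $\OR{N}f$ depends on at least $N$ variables, and it becomes $f$ when all copies but one receive the zero input. Hence
\begin{equation}\label{trivial}
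\Cm(\OR{N}f)\ge\max\big(\Cm(f),\,N-1\big).
\end{equation}
The only other lower bound that we need is Shannon's counting bound (see \cite[Chapter 4]{We87}).

\begin{lemma}\label{count}
Let $L=L(n)\to\infty$ with $L/\log L\ge n$. Then only $o(2^L)$ monotone functions $f$ of $n$ variables satisfy $\Cm(f)\le L/\log L$. In particular, $\Cm(f)>M_n/n$ for almost all monotone functions.
\end{lemma}

\begin{proof}
Put $s=\lfloor L/\log L\rfloor$. The gates of a smallest circuit compute distinct functions, so different numberings of its gates give different descriptions. Thus at most $j\,(2(j+n+2)^2)^j/j!$ functions have complexity $j\ge1$. Summing over $j\le s$, we find at most $(O(s))^s=o(2^L)$ functions. The last statement follows, since there are $2^{M_n}$ slice functions with $k=\lfloor n/2\rfloor$.
\end{proof}

\smallskip\noindent
{\bf Buses and ports.} A \emph{bus} over a finite set $U$ is a family of wires indexed by $U$. On a given input, it \emph{carries} the set of indices whose wires have the value $1$.

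Let $U\subset\{0,1\}^m$ with $m\ge1$. A \emph{port} for $U$ consists of $m$ buses over $\{0,1\}$. We say that the port
\begin{itemize}
\item is \emph{idle} if all its buses carry the empty set,
\item \emph{holds} $z\in U$, and is \emph{active}, if its $i$-th bus carries $\{z_i\}$ for every $i$,
\item is \emph{clean} if it is idle or active.
\end{itemize}
For a clean port, the disjunction of the two wires of its first bus tells whether it is active. To \emph{gate} a port or a bus by a wire means to take the conjunction of each of its wires with that wire. Gating preserves cleanness. To \emph{merge} ports or buses means to take their wire-by-wire disjunction. We identify the elements of $[0,L-1]$ with binary words of length $\max(1,\lceil\log L\rceil)$.

\begin{lemma}\label{basic}~
\begin{enumerate}
\item Let $\Phi\colon U\to\{0,1\}^{m'}$ be computed by a general circuit of size $s$. Then a monotone circuit of size $O(s+m')$ turns an idle port into an idle port, and a port holding $z$ into a port holding $\Phi(z)$.
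\item A monotone circuit of size $O(L)$ turns a port for $[0,L-1]$ that is idle, resp.\ holds $v$, into a bus that carries $\emptyset$, resp.\ $\{v\}$. The reverse conversion needs $O(L\log L)$ gates for $L\ge2$.
\item Let $G$ be a finite abelian group. A monotone circuit of size at most $2|G|^2$ turns two buses carrying $X,Y\subset G$ into a bus carrying the sumset $X+Y$. The same holds for $X-Y$ and $X\cap Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is the usual double-rail simulation. By De Morgan's laws, we compute each wire of the given circuit together with its negation. Then we gate the output by the wire that tells whether the input port is active.

2. The conjunctions belonging to all words of length $m$ are computed with $O(2^m)$ gates, by extending prefixes. Conversely, every wire of the port is a disjunction of wires of the bus.

3. We have $\ind{g\in X\pm Y}=\bigvee_{x\pm y=g}\ind{x\in X}\wedge\ind{y\in Y}$, and the intersection is computed wire by wire.
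\end{proof}

\section{Simultaneous reading of a table}\label{s3}

A \emph{table of length $L$} is a map $\tau\colon[0,L-1]\to\{0,1\}$. In this section, we show that a monotone circuit can read $L^{o(1)}$ entries of a table with asymptotically as many gates as are needed, in general, for one entry. If all ports were known to be active, Lemma \ref{basic}.1 would reduce this to a statement on general circuits. The difficulty is that an arbitrary set of ports may be idle.

\begin{theorem}\label{table}
Let $R=L^{o(1)}$ and let $\tau$ be a table of length $L$. There is a monotone circuit of size at most $(1+o(1))L/\log L$, with $R$ input ports for $[0,L-1]$ and $R$ output ports for $\{0,1\}$, which behaves as follows whenever all input ports are clean. If the $j$-th input port is idle, then so is the $j$-th output port. If it holds $v$, then the $j$-th output port holds $\tau(v)$.
\end{theorem}

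We start with the case of one active port, which is Lupanov's construction \cite{Lu58}.

\begin{lemma}\label{lupanov}
Let $K\to\infty$.
\begin{enumerate}
\item For every table $\tau$ of length $K$, there is a monotone circuit of size at most $(1+o(1))K/\log K$ that outputs $\tau(v)$ when its input port holds $v$.
\item Let $w\in\N$ be fixed and let $G$ be a set with $\binom{2w}{w}$ elements. For every map $\sigma\colon[0,K-1]\to G$, there is a monotone circuit of size at most $(2w+o(1))K/\log K$ that turns a port holding $v$ into a bus carrying $\{\sigma(v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $r=\lfloor\log K-3\log\log K\rfloor$ and $m=\lceil\log K\rceil$. Write $v=a+r(b+mc)$ with $0\le a<r$, $0\le b<m$, and $0\le c<\lceil K/(rm)\rceil$. By Lemma \ref{basic}, all the functions $\ind{a=\alpha}$, $\ind{b=\beta}$, and $\ind{c=\gamma}$ are obtained with $O(K/\log^2K)$ gates. Another $(m+1)2^r=O(K/\log^2K)$ gates give $\ind{a\in I}\wedge\ind{b=\beta}$ for all $I\subset[0,r-1]$ and all $\beta$. For suitable sets $I_{\beta,\gamma}$, we have
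\[
\tau(v)=\bigvee_\gamma\Big(\ind{c=\gamma}\wedge\bigvee_\beta\big(\ind{a\in I_{\beta,\gamma}}\wedge\ind{b=\beta}\big)\Big).
\]
This needs at most $(m+1)\lceil K/(rm)\rceil=(1+o(1))K/\log K$ further gates.

2. Identify $G$ with the family of $w$-element subsets of $[1,2w]$, and apply the first part to the $2w$ tables $\ind{i\in\sigma(v)}$. For $g\in G$, we have $\ind{\sigma(v)=g}=\bigwedge_{i\in g}\ind{i\in\sigma(v)}$.
\end{proof}

As in Uhlig's method, we shall store sums of entries along with the entries. The particular sums are the check symbols of an orthogonal Latin square code \cite{HBC70}. They are distributed by means of the superimposed code of Kautz and Singleton \cite{KS64}.

\begin{proof}[Proof of Theorem \ref{table}]
Fix $w\in\N$, let $G$ be the cyclic group of order $\binom{2w}{w}$, and put $b=\lfloor\log|G|\rfloor$. Since $2w/b\to1$ as $w\to\infty$, it suffices to construct a circuit of size at most $(2w/b+o(1))L/\log L$.

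Put $d=\lceil\log L\rceil$ and $t=Rd$, and choose a prime $q\in[dt,2dt]$. Let $I$ consist of the $q^2$ points of $\F_q^2$ and of the $tq$ lines with slopes $0,\ldots,t-1$. We call the elements of $I$ \emph{positions}. Note that $|I|\le(1+1/d)q^2$. Choose a prime $p\in[|I|,2|I|]$ and distinct elements $\xi_i\in\F_p$ for $i\in I$. The numbers $d,t,q,p$ are all $L^{o(1)}$, whence $K=\lceil L/(bq^2p)\rceil=L^{1-o(1)}$.

(i) \emph{Storage.} We pad the table with zeros and cut it into $pK$ \emph{pages} of $bq^2$ bits, numbered by $s\in[0,pK-1]$. Encoding $b$ bits as an element of $G$, we view page $s$ as a map $\sigma_s\colon\F_q^2\to G$. We extend it to $I$ by putting $\sigma_s(\lambda)=\sum_{u\in\lambda}\sigma_s(u)$ for every line $\lambda\in I$.

Let $P_s\in\F_p[X]$ be the polynomial whose coefficients are the base-$p$ digits of $s$, the least significant digit being the constant term. Its degree is less than $d$, because $pK\le L\le p^d$. For every $i\in I$, the map
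\[
[0,pK-1]\to\F_p\times[0,K-1],\qquad s\mapsto\big(P_s(\xi_i),\lfloor s/p\rfloor\big)
\]
is bijective, since $\lfloor s/p\rfloor$ determines all coefficients of $P_s$ except the constant term. For $(i,y)\in I\times\F_p$, the \emph{bank} $(i,y)$ is the circuit given by Lemma \ref{lupanov}.2 for the map $\lfloor s/p\rfloor\mapsto\sigma_s(i)$, where $s$ runs through the pages with $P_s(\xi_i)=y$. The total size of the banks is at most
\[
|I|\,p\,(2w+o(1))\frac{K}{\log K}=\Big(\frac{2w}{b}+o(1)\Big)\frac{L}{\log L}.
\]

(ii) \emph{Access.} If port $j$ is active, let $s_j$ be the page containing the requested entry. By Lemma \ref{basic}, we compute a port that holds $\lfloor s_j/p\rfloor$ (and is idle if port $j$ is idle), as well as the wires
\[
c_{j,i,y}=\ind{\,\text{port $j$ is active and }P_{s_j}(\xi_i)=y\,}.
\]
The input of bank $(i,y)$ is obtained by gating the $j$-th of these ports by $c_{j,i,y}$ and merging over $j$. In the other direction, we gate the output of bank $(i,y)$ by $c_{j,i,y}$ and merge over $y$. Let $X_{j,i}\subset G$ be the set carried by the resulting bus. It is empty if port $j$ is idle.

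Suppose that port $j$ is active. The input of bank $(i,P_{s_j}(\xi_i))$ is, wire by wire, at least as large as a port holding $\lfloor s_j/p\rfloor$. Since the bank is a monotone circuit, we obtain
\begin{equation}\label{contains}
\sigma_{s_j}(i)\in X_{j,i}\qquad\text{for all }i\in I .
\end{equation}
Call $i$ \emph{bad} for $j$ if there is an active port $j'$ with $s_{j'}\ne s_j$ and $P_{s_{j'}}(\xi_i)=P_{s_j}(\xi_i)$. If $i$ is not bad, then the input of the bank holds $\lfloor s_j/p\rfloor$, whence $X_{j,i}=\{\sigma_{s_j}(i)\}$. Distinct polynomials of degree less than $d$ agree in fewer than $d$ points. Therefore fewer than $Rd=t$ positions are bad for $j$.

(iii) \emph{Decoding.} For every $j$ and every point $u\in\F_q^2$, we compute by Lemma \ref{basic}.3 a bus carrying
\[
Y_{j,u}=\bigcap_{\lambda\ni u}\Big(X_{j,\lambda}-\sum_{u'\in\lambda\setminus\{u\}}X_{j,u'}\Big),
\]
where $\lambda$ runs through the $t$ lines in $I$ that contain $u$. If port $j$ is idle, this set is empty. Let it be active. By \eqref{contains}, each of the $t$ sets in the intersection contains $\sigma_{s_j}(u)$. These $t$ expressions involve pairwise disjoint sets of positions. Hence one of them involves no bad position and is a singleton. Thus $Y_{j,u}=\{\sigma_{s_j}(u)\}$. So we have recovered the whole page $s_j$, and Lemma \ref{basic} allows us to extract the requested bit.

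For fixed $w$, the number of gates used in (ii) and (iii) is polynomial in $R$ and $d$, whence it is $L^{o(1)}$.
\end{proof}

This settles the first part of Problem \ref{problem}, even for functions of at most quadratic complexity.

\begin{corollary}\label{slices}
Let $k\ge2$ be fixed, $L=\binom nk$, and $N=n^{o(1)}$. Every $k$-slice function $f$ of $n$ variables satisfies $\Cm(\OR{N}f)\le(1+o(1))L/\log L$. For almost all $k$-slice functions, we have $\Cm(\OR{N}f)=(1+o(1))\,\Cm(f)$.
\end{corollary}

\begin{proof}
For $r\in[1,k]$, consider the bus over $[1,n]$ whose $i$-th wire is
\[
\ind{x_1+\dots+x_{i-1}\ge r-1}\wedge x_i\wedge\ind{x_{i+1}+\dots+x_n\ge k-r}.
\]
By recursion on $i$, all these threshold functions are computed with $O(kn)$ monotone gates. If $|x|<k$, the $k$ buses carry the empty set. If $x$ has support $i_1<\dots<i_k$, the $r$-th bus carries $\{i_r\}$. By Lemma \ref{basic}, another $O(n\log n)$ gates produce a port that is idle in the first case and holds the rank $\sum_r\binom{i_r-1}{r}\in[0,L-1]$ of the support in the second case.

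We do this for $x^1,\ldots,x^N$ and apply Theorem \ref{table} to the table of values of $f$ on the points of weight $k$. We output the disjunction of the wires with index $1$ of the $N$ output ports and of the $N$ functions $\ind{|x^j|>k}$. If one of the latter equals $1$, the output is correct. Otherwise all ports are clean, and the output is again correct. Outside the circuit of Theorem \ref{table}, we used $n^{1+o(1)}=o(L/\log L)$ gates. The second statement follows from \eqref{trivial} and Lemma \ref{count}, since there are $2^L$ such functions.
\end{proof}

\section{Minimal ones of monotone functions}\label{s4}

The truth table of a monotone function is longer than necessary by a factor of order $\sqrt n$, since there are only $2^{(1+o(1))M_n}$ monotone functions \cite{Kl69}. In this section, we replace it by a description with $(1+o(1))M_n$ bits, of which only polynomially many have to be read for any given point. Short encodings of monotone functions were used for the synthesis of general circuits by Ugol'nikov \cite{Ug76} and Pippenger \cite{Pi78}.

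Let $A\subset\{0,1\}^n$. An \emph{$R$-detector} for $A$ is a monotone circuit with $R$ input ports for $\{0,1\}^n$ and one output wire such that, whenever all ports are clean, the output is $1$ if and only if some port holds an element of $A$.

\begin{theorem}\label{detectA}
Let $R=2^{o(n)}$ and let $f$ be a monotone function of $n$ variables. The set of minimal ones of $f$ has an $R$-detector of size at most $(1+o(1))M_n/n$.
\end{theorem}

The proof rests on a container lemma for antichains (compare \cite{BTW16}), in a form where membership in the container can be tested locally. We derive it from Lubell's random chain argument \cite{Lu66}.

\begin{lemma}\label{container}
Let $A$ be the set of minimal ones of a monotone function $f$ of $n$ variables. There are sets $S_1,S_2\subset\{0,1\}^n$ such that the set $U$ of points with no lower neighbour in $S_1$ and no upper neighbour in $S_2$ satisfies
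\[
|U|\le\big(1+O(n^{-0.1})\big)M_n\qquad\text{and}\qquad|S_1|+|S_2|+|A\setminus U|=O(n^{-0.1}M_n).
\]
\end{lemma}

\begin{proof}
Let $Q=\{z\colon n/3\le|z|\le2n/3\}$. By \eqref{tail}, only $O(M_n/n)$ points lie outside $Q$. Let $d(z)$ be the number of lower neighbours of $z$ that are ones of $f$, and put $D=\{z\colon d(z)\le n^{0.7}\}$. Every zero of $f$ has $d(z)=0$ and so lies in $D$. Let $W_1$ be the set of ones in $Q\cap D$. Let $W_0$ be the set of zeros in $Q$ that have at most $n^{0.9}$ upper neighbours in $D$.

Consider a uniformly random maximal chain in $\{0,1\}^n$. For $z\in W_1$, let $\mathcal E_z$ be the event that $z$ is the first one of $f$ on the chain. For $z\in W_0$, let $\mathcal E_z$ be the event that $z$ is on the chain and its successor is not in $D$. In the second case, the successor is the first one on the chain, and it is not in $W_1$. Hence the events $\mathcal E_z$, for $z\in W_0\cup W_1$, are pairwise disjoint. The chain contains a given point $z\in Q$ with probability at least $1/M_n$. Conditioned on this, the predecessor and the successor of $z$ are each uniformly distributed on at least $n/3$ points. So every $\mathcal E_z$ has probability at least $(1-3n^{-0.1})/M_n$, whence
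\begin{equation}\label{W}
|W_0|+|W_1|\le\big(1+O(n^{-0.1})\big)M_n .
\end{equation}

We put each one of $f$ into $S_1$ with probability $n^{-0.6}$, and each point of $D$ into $S_2$ with probability $n^{-0.8}$, all choices being independent. The expectation of $|S_1|+|S_2|$ is $O(n^{-0.6}2^n)=O(n^{-0.1}M_n)$.

A point of $Q\setminus(W_0\cup W_1)$ has more than $n^{0.7}$ lower neighbours that are ones, or more than $n^{0.9}$ upper neighbours in $D$. In both cases, it lies in $U$ with probability at most $\exp(-n^{0.1})$. Thus $|U\setminus(W_0\cup W_1)|$ has expectation $O(M_n/n)$.

A point of $A$ has no lower neighbour in $S_1$. So every point of $A\setminus U$ is a lower neighbour of a point of $S_2$, and $|A\setminus U|\le\sum_{y\in S_2}d(y)$. The expectation of this sum is at most
\[
n^{-0.8}\,n^{0.7}\big(|W_1|+O(M_n/n)\big)=O(n^{-0.1}M_n).
\]
Hence $|S_1|+|S_2|+|U\setminus(W_0\cup W_1)|+|A\setminus U|=O(n^{-0.1}M_n)$ for some choice of $S_1$ and $S_2$. Together with \eqref{W}, this gives the assertion.
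\end{proof}

\begin{proof}[Proof of Theorem \ref{detectA}]
Let $A,S_1,S_2,U$ be as in Lemma \ref{container}, and put $S_3=A\setminus U$ and $m=\lceil2\log n\rceil$. We order $\{0,1\}^n$ lexicographically and cut it into \emph{blocks}, each of which consists of the $2^m$ words with a given prefix of length $n-m$. For each block and each $i\in[1,3]$, we form the list of the suffixes of length $m$ of the elements of $S_i$ in that block. We use three tables.
\begin{itemize}
\item The table $\tau_1$ has one record for each block. It consists of seven integers with $n+1$ bits each: the starting points in $\tau_2$ and the lengths of the three lists of the block, and the number of elements of $U$ in the preceding blocks. Its length is $O(2^n/n)$.
\item The table $\tau_2$ is the concatenation of all lists. Its length is $O(M_nn^{-0.1}\log n)$.
\item The table $\tau_3$ consists of the bits $\ind{z\in A}$ for $z\in U$, in lexicographic order.
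\end{itemize}
We pad $\tau_1$ and $\tau_2$ to length $\lceil M_nn^{-0.05}\rceil$, and $\tau_3$ to length $\max(|U|,M_n)$.

Whether a given point $z$ lies in $A$ can be decided in three stages. Let $B$ be the block of $z$. The points of $B$ and their neighbours lie in at most $n+1$ blocks. First, we read the records of these blocks from $\tau_1$. Second, we read their lists from $\tau_2$. Now we know whether $z\in S_3$, and we know $U\cap B$. If $z\notin U$, then $z\in A$ if and only if $z\in S_3$. If $z\in U$, then we know the rank of $z$ in $U$, and in the third stage we read the answer from $\tau_3$.

After adding dummy requests for the entry $0$, the number of entries read in each stage is polynomial in $n$ and independent of $z$. Their addresses, and the final answer, are computed from $z$ and the entries read in earlier stages by general circuits of polynomial size.

We run this procedure for all $R$ ports. The computations are simulated by Lemma \ref{basic}.1, and all requests of stage $i$ go to a single circuit for $\tau_i$ given by Theorem \ref{table}. That theorem applies, since each table has length $2^{n-o(n)}$ and receives $2^{o(n)}$ requests. By induction on the stage, all ports derived from an idle input port are idle, and all ports derived from an active one hold the correct values. The output is the disjunction of the $R$ wires that signal a positive answer. The total size is at most
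\[
(1+o(1))\,\frac{2M_nn^{-0.05}+\max(|U|,M_n)}{n}+R\,n^{O(1)}=(1+o(1))\frac{M_n}{n}. \qedhere
\]
\end{proof}

\section{On subexponentially many copies}\label{s5}

In this section, we prove the monotone counterpart of Uhlig's theorem. The case $N=1$ of its first part is Andreev's theorem.

\begin{theorem}\label{mainA}
Let $N=2^{o(n)}$.
\begin{enumerate}
\item Every monotone function $f$ of $n$ variables satisfies
\[
\Cm(\OR{N}f)\le(1+o(1))\,\frac1n\binom{n}{\lfloor n/2\rfloor}.
\]
\item Almost all monotone functions $f$ satisfy $\Cm(\OR{N}f)=(1+o(1))\,\Cm(f)$.
\end{enumerate}
The same statements hold for $\AND{N}f$.
\end{theorem}

It remains to pass from ordinary Boolean inputs to clean ports. This is done in two lemmas, which will be used again in Section \ref{s6}. For an integer $\Delta\ge0$, we put $V_\Delta=\sum_{j\le2\Delta}\binom nj$. Note that $V_\Delta=2^{o(n)}$ if $\Delta=o(n)$.

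\begin{lemma}\label{ports}
Let $k$ and $\Delta\ge0$ be integers. There is a monotone circuit of size $O(n^3V_\Delta)$, with input $x\in\{0,1\}^n$ and at most $2V_\Delta$ output ports for $\{0,1\}^n$, which has the following property. If $|x|\le k+\Delta$, then all ports are clean, and the words they hold are precisely the $z\le x$ with $|z|\ge k$.
\end{lemma}

\begin{proof}
Put $r=\lceil\log V_\Delta\rceil$. A random linear map $H\colon\F_2^n\to\F_2^r$ vanishes at a given nonzero vector with probability $2^{-r}$. Since $(V_\Delta-1)2^{-r}<1$, we can fix $H$ so that its kernel contains no nonzero vector of weight at most $2\Delta$. We use one port for each $\gamma\in\F_2^r$. The wire with index $b$ in its $i$-th bus is
\begin{equation}\label{wire}
\ind{\,\text{there is $z\le x$ with $|z|\ge k$, $Hz=\gamma$, and $z_i=b$}\,}.
\end{equation}
If $|x|\le k+\Delta$, then any two words $z\le x$ of weight at least $k$ differ in at most $2\Delta$ coordinates. So at most one of them satisfies $Hz=\gamma$, and the ports behave as required.

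To compute \eqref{wire}, fix $i$ and $b$. For $j,m\in[0,n]$, let $g_{j,m,\gamma}(x)$ indicate that there is a word $z\le x$, supported on $[1,j]$, with $|z|=m$, with $Hz=\gamma$, and with $z_i=b$ in case $i\le j$. The functions $g_{0,m,\gamma}$ are constant. If $e_j$ is the $j$-th unit vector and $g_{j-1,-1,\gamma}=0$, then
\[
g_{j,m,\gamma}=g_{j-1,m,\gamma}\vee\big(x_j\wedge g_{j-1,m-1,\gamma+He_j}\big)\qquad\text{for }j\ne i .
\]
For $j=i$, we keep only the first term if $b=0$, and only the second term if $b=1$. The wire \eqref{wire} equals $\bigvee_{m\ge k}g_{n,m,\gamma}$. This takes $O(n^22^r)$ gates for each pair $(i,b)$.
\end{proof}

\begin{lemma}\label{reduction}
Let $f$ be a monotone function of $n$ variables, and let $k$ and $\Delta\ge0$ be integers. Call a one of $f$ exceptional if its weight is less than $k$, and a zero of $f$ exceptional if its weight exceeds $k+\Delta$. Suppose that there are $E$ exceptional points, and that the set of minimal ones of $f$ has a $2NV_\Delta$-detector of size $s$. Then
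\[
\Cm(\OR{N}f)\le s+O\big(N(nE+n^3V_\Delta)\big).
\]
\end{lemma}

\begin{proof}
Put
\[
g(x)=\bigvee_{z}\ \bigwedge_{i\colon z_i=1}x_i\qquad\text{and}\qquad h(x)=\bigwedge_{y}\ \bigvee_{i\colon y_i=0}x_i ,
\]
where $z$ runs through the exceptional ones and $y$ through the exceptional zeros. Then $g\le f\le h$, and $h(x)=f(x)$ whenever $|x|>k+\Delta$. Hence
\[
e(x)=g(x)\vee\big(h(x)\wedge\ind{|x|>k+\Delta}\big)\le f(x).
\]
The functions $g$, $h$, and $e$ need $O(nE+n^2)$ gates. For each $j\in[1,N]$, we apply Lemma \ref{ports} to $x^j$, gate the resulting ports by $h(x^j)$, and connect them to the detector. Unused ports of the detector are kept idle. We output the disjunction of $e(x^1),\ldots,e(x^N)$ and of the output of the detector.

If $e(x^j)=1$ for some $j$, then the output is $1$, which is correct. Suppose that $e(x^j)=0$ for all $j$. Then, for each $j$, we have $h(x^j)=0$ or $|x^j|\le k+\Delta$, whence all ports are clean. If a port belonging to $x^j$ holds a minimal one $z$, then $z\le x^j$ and $f(x^j)=1$. Conversely, let $f(x^j)=1$ and let $z\le x^j$ be a minimal one. Then $h(x^j)=1$, so that $|x^j|\le k+\Delta$. Moreover, $|z|\ge k$ because $g(x^j)=0$. Thus some port holds $z$.
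\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
1. Put $\delta=\sqrt{\log(Nn^3)/n}=o(1)$, $k=\lfloor n/2-\delta n\rfloor$, and $\Delta=\lceil2\delta n\rceil+1$. The weight of an exceptional point differs from $n/2$ by more than $\delta n$. Hence \eqref{tail} gives $E\le2^{n+1}/(Nn^3)$. Since $NV_\Delta=2^{o(n)}$, Theorem \ref{detectA} and Lemma \ref{reduction} yield
\[
\Cm(\OR{N}f)\le(1+o(1))\frac{M_n}{n}+O\Big(\frac{2^n}{n^2}\Big)+2^{o(n)}=(1+o(1))\frac{M_n}{n}.
\]

2. This follows from the first part, \eqref{trivial}, and Lemma \ref{count}.

The statements on $\AND{N}f$ follow from \eqref{dual}, because $f\mapsto f^*$ is a bijection that preserves $\Cm$.
\end{proof}

\section{On arbitrarily many copies}\label{s6}

In the circuit of Theorem \ref{table}, each port is protected against all the others at once. This costs more than $R$ gates per port, so the method cannot reach $2^n$ copies. In this section, we give up the sharp constant and determine the complexity of $\OR{N}f$, up to a factor $2^{o(n)}$, for all $N$.

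\begin{theorem}\label{mainB}~
\begin{enumerate}
\item Let $\Delta=o(n)$. Every monotone function $f$ of $n$ variables and of width at most $\Delta$ satisfies
\[
\Cm(\OR{N}f)\le2^{o(n)}\max(2^n,N)\qquad\text{for all }N\in\N .
\]
\item Almost all monotone functions $f$ satisfy $\Cm(\OR{N}f)=2^{o(n)}\max(2^n,N)$ for all $N\in\N$.
\end{enumerate}
The error terms are uniform in $N$, and the same statements hold for $\AND{N}f$.
\end{theorem}

\begin{remark}
Let $f$ be a slice function with $\Cm(f)>M_n/n$, which exists by Lemma \ref{count}. For $N\ge2^n$, the first part gives $\Cm(\OR{N}f)\le N\,\Cm(f)^{o(1)}$. This answers Problem \ref{problem}.2 in the negative. Our counterexamples are not explicit, because the lower bounds on $\Cm(f)$ come from counting. We do not know whether the hypothesis on the width can be dropped.
\end{remark}

We will deduce Theorem \ref{mainB} from the following result on detectors.

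\begin{theorem}\label{detectB}
Every set $A\subset\{0,1\}^n$ has a $2^n$-detector of size at most $2^{n+o(n)}$.
\end{theorem}

The detector works in rounds. A port holding an element of $A$ is never switched off. If there is no such port, then each round switches off at least half of the active ports. Halving the set of open requests by means of expansion goes back to Upfal and Wigderson \cite{UW87}.

Within a round, we need to read a table with one-sided error, and the number of errors has to be small compared with the number of \emph{active} ports. For this, we represent a set by its neighbourhood in an expander, as in \cite{BMRV02}. We then filter the table and the requests against each other, much as in the disjointness protocol of H{\aa}stad and Wigderson \cite{HW07}. We use the explicit expanders of Guruswami, Umans, and Vadhan.

\begin{lemma}\label{guv}
For every $\alpha\in(0,1)$, there is a constant $c$ with the following property. Let $m,K\in\N$ with $2\le K\le2^m$, and let $0<\delta\le1/2$. Then there are positive integers $D\le(m/\delta)^c$ and $W\le D^2K^{1+\alpha}$, and a map $\Gamma\colon[0,2^m-1]\times[1,D]\to[0,W-1]$, computable by a general circuit of size at most $(m/\delta)^c$, such that the set $\Gamma(S)=\Gamma(S\times[1,D])$ satisfies
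\[
|\Gamma(S)|\ge(1-\delta)D|S|\qquad\text{whenever }|S|\le K .
\]
\end{lemma}

\begin{proof}
See \cite[Theorems 1.3 and 3.5]{GUV09}.
\end{proof}

Fix $0<\delta\le1/2$. An \emph{$(R,L)$-selector} is a monotone circuit whose inputs are $R$ ports for $[0,L-1]$ and a bus over $[0,L-1]$. Its outputs are $R$ wires, called the \emph{answers}, and a bus over $[0,L-1]$. We require that no path in the circuit leads from the input bus to the output bus.

Suppose that all ports are clean. Let $s$ be the number of active ports, $S$ the set of values they hold, $Z$ the set on the input bus, and $Y$ the set on the output bus. An \emph{error} is an active port that has the answer $1$ although its value is not in $Z$. We say that the selector has \emph{loss} $\kappa\in\N$ if the following conditions hold for all such inputs.
\begin{enumerate}
\item[{\bf (S1)}] $S\subset Y$ and $|Y|\le\kappa s$.
\item[{\bf (S2)}] Every port holding an element of $Z$ has the answer $1$.
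\item[{\bf (S3)}] There are at most $\kappa\,(\delta s+s-|S|)$ errors.
\end{enumerate}
Converting every port into a bus by Lemma \ref{basic}.2, we obtain an $(R,L)$-selector of size $O(RL)$ with $Y=S$ and without errors. It has loss $1$, and we call it the \emph{trivial} selector.

\begin{lemma}\label{step}
Let $R\le QR'$ and $L\le2^m$. Let $\Gamma$, $D$, and $W$ be given by Lemma \ref{guv} for some $K>2\kappa R'$. If there is a $(DR',W)$-selector of loss $\kappa$ and size $T$, then there is an $(R,L)$-selector of loss $12\kappa$ and size at most
\[
QT+(QL+R)\,(m/\delta)^{O(1)},
\]
where the implied constant depends only on $\alpha$.
\end{lemma}

\begin{proof}
We divide the ports into $Q$ groups of at most $R'$ ports, construct a selector of loss $12\kappa$ for each group, and merge their output buses. The conditions (S1)--(S3) are preserved, since the numbers of active ports add up and the numbers of distinct values are subadditive. So it suffices to consider one group, to which $s$ and $S$ now refer.

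From a port with value $v$, we derive $D$ ports with the values $\Gamma(v,1),\ldots,\Gamma(v,D)$ by Lemma \ref{basic}.1. We connect them to a copy of the given selector, which we call the inner selector. It has $Ds$ active ports, and their set of values is $\Gamma(S)$. Let $Y'$ be the set on its output bus. With $O(DL)$ monotone gates, we compute buses carrying
\[
Y=\big\{v\in[0,L-1]\colon\Gamma(\{v\})\subset Y'\big\}\qquad\text{and}\qquad Z'=\Gamma(Y\cap Z).
\]
The first one is our output bus, and the second one is the input bus of the inner selector. This creates no cycle, because $Y'$ is computed from the ports alone, and so is $Y$. The answer of a port is the conjunction of the answers of its $D$ derived ports. The bound on the size is clear.

(S1) Since $\Gamma(S)\subset Y'$, we have $S\subset Y$. If $Y$ had a subset with $2\kappa s+1\le K$ elements, then we would obtain $|Y'|\ge(2\kappa s+1)D/2>\kappa Ds$, contrary to (S1) for the inner selector. Thus $|Y|\le2\kappa s$.

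(S2) If $v\in S\cap Z$, then $v\in Y\cap Z$, whence $\Gamma(\{v\})\subset Z'$.

(S3) Call a pair $(v,i)\in Y\times[1,D]$ \emph{shared} if another such pair has the same image under $\Gamma$. If there are $u$ shared pairs, then
\[
(1-\delta)D|Y|\le|\Gamma(Y)|\le D|Y|-u/2 ,
\]
whence $u\le4\kappa\delta Ds$. So at most $8\kappa\delta s$ elements $v\in Y$ occur in $D/2$ or more shared pairs. These elements are held by at most $8\kappa\delta s+s-|S|$ ports.

Consider an error that is not among these ports, and let $v\in Y\setminus Z$ be its value. If $(v,i)$ is not shared, then $\Gamma(v,i)\notin Z'$. Hence at least $D/2$ of its derived ports are errors of the inner selector. The number of errors of the inner selector is at most
\[
\kappa\big(\delta Ds+Ds-(1-\delta)D|S|\big)\le\kappa D\,(2\delta s+s-|S|).
\]
Altogether, the number of errors is at most
\[
8\kappa\delta s+(s-|S|)+2\kappa\,(2\delta s+s-|S|)\le12\kappa\,(\delta s+s-|S|). \qedhere
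\]
\end{proof}

\begin{proposition}\label{selector}
Let $\alpha\in(0,1)$ be fixed and $\kappa=12^{\lceil1/\alpha\rceil}$. Let $\delta=2^{-o(n)}\le1/2$ and $R,L\le2^{n+o(n)}$. Then, for large $n$, there is an $(R,L)$-selector of loss $\kappa$ and size at most $2^{(1+2\alpha)n+o(n)}$.
\end{proposition}

\begin{proof}
Put $Q=\lceil2^{\alpha n}\rceil$, $R_0=R$, and $L_0=L$. As long as $R_j>Q$, we put $R_j'=\lceil R_j/Q\rceil\le2R_j/Q$ and apply Lemma \ref{guv} with $m=2n$ and $K=3\kappa R_j'$. This gives numbers $D_j$ and $W_j$, and we put $R_{j+1}=D_jR_j'$ and $L_{j+1}=W_j$. Since $D_j\le(2n/\delta)^c=2^{o(n)}$, we have
\[
R_{j+1}\le2^{o(n)}R_j/Q\qquad\text{and}\qquad L_{j+1}\le2^{\alpha n+o(n)}R_{j+1}.
\]
In particular, $K$ and $L_j$ never exceed $2^{2n}$. The process stops at some index $J\le\lceil1/\alpha\rceil$, and for all $j\le J$ we have
\[
Q^jR_j\le2^{n+o(n)}\qquad\text{and}\qquad Q^jL_j\le2^{(1+\alpha)n+o(n)}.
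\]
We start with the trivial $(R_J,L_J)$-selector, which has size $O(QL_J)$, and apply Lemma \ref{step} $J$ times. The loss never exceeds $12^J\le\kappa$, so the hypothesis on $K$ holds in each step. The final size is at most
\[
2^{o(n)}\sum_{j=0}^{J}Q^j\,(QL_j+R_j)\le2^{(1+2\alpha)n+o(n)}. \qedhere
\]
\end{proof}

Condition (S3) is useless when many ports hold the same value, and a monotone circuit cannot discard duplicates. We avoid them by letting each port evaluate a low-degree polynomial along its own lines. This is the random self-reduction of Beaver and Feigenbaum \cite{BF90}, which was used for batch codes in \cite{IKOS04}.

\begin{proof}[Proof of Theorem \ref{detectB}]
Put $m=\lceil\sqrt n\rceil$ and $d=m+10$, and choose a prime $p$ with $m2^m<p\le m2^{m+1}$. Then $p=2^{o(n)}$, and $L=p^d$ satisfies $2^np^{10}\le L\le2^{n+o(n)}$. We identify $\F_p^d$ with $[0,L-1]$ by means of base-$p$ expansions. Cutting a word into $m$ pieces of at most $m$ bits, we regard $\{0,1\}^n$ as a subset of $[0,2^m-1]^m\times\{0\}^{10}\subset\F_p^d$.

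By interpolation, there is a polynomial $F$ on $\F_p^d$, of total degree at most $m(2^m-1)\le p-2$, with $F(z)=\ind{z\in A}$ for all $z\in\{0,1\}^n$. The values on $\F_p$ of a univariate polynomial of degree at most $p-2$ add up to zero. Therefore,
\begin{equation}\label{line}
\sum_{t\in\F_p^\times}F(z+tv)=-F(z)\qquad\text{for all }z,v\in\F_p^d .
\end{equation}
Put $\ell=p^4$ and $\delta=p^{-3}$. We need the following assertion.

\begin{enumerate}
\item[{\bf A.}] There are vectors $v_{j,i}\in\F_p^d$, for $j\in[1,2^n]$ and $i\in[1,\ell]$, with the following property. For every set $J\subset[1,2^n]$ with $s$ elements and all words $z_j\in\{0,1\}^n$, $j\in J$, the points
\[
z_j+tv_{j,i}\qquad(j\in J,\ i\in[1,\ell],\ t\in\F_p^\times)
\]
take at least $(1-\delta)s\ell(p-1)$ distinct values.
\end{enumerate}

\emph{Proof of} {\bf A.} Choose the vectors independently and uniformly at random. Fix $J$, with $s\ge1$, and the words $z_j$. We reveal the $s\ell$ vectors with $j\in J$ one after the other. Call $(j,i)$ bad if $v_{j,i}=0$, or if one of its $p-1$ points coincides with a point belonging to an earlier pair. Whatever the earlier vectors are, this happens with probability at most
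\[
\frac{1+2^n\ell(p-1)^2}{L}\le\frac{2^np^6}{L}\le p^{-4}.
\]
So the probability that at least $\delta s\ell=ps$ pairs are bad is at most
\[
\binom{s\ell}{ps}p^{-4ps}\le(e/p)^{ps}\le2^{-3ns}.
\]
For given $s$, there are at most $2^{2ns}$ choices of $J$ and of the words, and $\sum_{s\ge1}2^{-ns}<1$. Hence there is a choice of vectors for which there are always fewer than $\delta s\ell$ bad pairs. The points belonging to the remaining pairs are distinct, which proves {\bf A}.

\smallskip
Fix $\alpha\in(0,1)$, and let $\kappa$ be as in Proposition \ref{selector}. We describe one round. Its input consists of $2^n$ clean ports. Suppose that $s$ of them are active, and let $z_j$ be the word held by an active port $j$. By Lemma \ref{basic}.1, we derive from port $j$ the $\ell(p-1)$ ports with the values $z_j+tv_{j,i}$. For each $y\in\F_p$, we connect all $R=2^n\ell(p-1)$ derived ports to an $(R,L)$-selector of loss $\kappa$ whose input bus carries the constant set $F^{-1}(y)$.

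The $p$ answers of the derived port $(j,i,t)$ form a bus over $\F_p$. Let $X_{j,i,t}$ be the set it carries. If port $j$ is active, then $F(z_j+tv_{j,i})\in X_{j,i,t}$ by (S2), and every other element of $X_{j,i,t}$ comes from an error. Using Lemma \ref{basic}.3, we gate port $j$ by the wire
\[
\bigwedge_{i=1}^{\ell}\Big[\!\!\Big[\,-1\in\sum_{t\in\F_p^\times}X_{j,i,t}\,\Big]\!\!\Big].
\]
The gated ports are clean, and they are the output of the round.

By \eqref{line}, a port holding an element of $A$ remains active. Suppose that port $j$ remains active although $z_j\notin A$. Then, by \eqref{line} again, for every $i$ one of the sets $X_{j,i,t}$ is not a singleton. So this port accounts for at least $\ell$ errors. By {\bf A} and (S3), the $p$ selectors together make at most
\[
p\cdot2\kappa\delta\,s\ell(p-1)\le2\kappa s\ell/p
\]
errors. Hence at most $2\kappa s/p\le s/2$ ports with a word outside $A$ remain active.

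We perform $n+1$ rounds in succession, and we output $1$ if and only if some port is active at the end. If some input port holds an element of $A$, then the output is $1$. Otherwise the number of active ports is at least halved in every round, and the output is $0$. By Proposition \ref{selector}, the size of the circuit is at most
\[
(n+1)\big(p\,2^{(1+2\alpha)n+o(n)}+2^np^{O(1)}\big)=2^{(1+2\alpha)n+o(n)}.
\]
Since $\alpha$ can be taken arbitrarily small, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
1. Let $A$ be the set of minimal ones of $f$ and $R=2NV_\Delta$. The disjunction of $\lceil R/2^n\rceil$ detectors given by Theorem \ref{detectB} is an $R$-detector for $A$, of size at most $2^{o(n)}(2^n+R)$. We apply Lemma \ref{reduction} with the integer $k$ from the definition of the width, so that $E=0$. Since $V_\Delta=2^{o(n)}$, the bound follows.

2. By a theorem of Korshunov (\cite{Ko81}; see also \cite{Ko03}), almost all monotone functions have all their minimal ones at weights within $3/2$ of $n/2$. Applying this to $f^*$, we see that the same is true for the maximal zeros. Thus almost all monotone functions have width at most $3$, and the upper bound follows from the first part. The lower bound follows from \eqref{trivial} and Lemma \ref{count}.

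The statements on $\AND{N}f$ follow from \eqref{dual}.
\end{proof}

\end{document}
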